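# A Completion Result for the Universal Bundle on a Quiver Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann and Hille showed that the universal bundle $\mathcal U$ on a Fano toric quiver variety embeds the derived category of the path algebra, and they asked for a complement of $\mathcal U$. We prove that the summands of $\mathcal U$ extend to a full exceptional sequence on every toric quiver variety, for every generic weight and in every characteristic. Hence $\mathcal U$ is a direct summand of a silting complex, and the embedding extends to an equivalence. In characteristic zero we prove the same for a class of non-toric quiver moduli, including amply stable moduli of weighted points in projective space.

## 1. Introduction

**(1.1)** Let $k$ be an algebraically closed field, $Q$ a connected quiver without oriented cycles, and $d$ a sincere dimension vector. A *weight* is a linear form $\theta$ on $\mathbb R^{Q_0}$ with $\theta(d)=0$. A representation is stable if $\theta$ is negative on its proper non-zero subrepresentations.

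We call $\theta$ *generic* if $\theta(e)\ne0$ for all $0<e<d$. Then the stable representations have a smooth projective fine moduli space $\mathcal M=\mathcal M^\theta(Q,d)$ with universal bundle $\mathcal U=\bigoplus_{v}\mathcal U_v$ (cf. [Ki]). We call $\theta$ *amply stable* if the unstable locus has codimension at least two. Throughout, $D(X)$ denotes the bounded derived category of coherent sheaves.

For $d=(1,\dots,1)$, the *thin* case, $\mathcal M$ is toric. The main theorem of [AH] concerns the canonical weight of a quiver without $(1,0)$- and $(t,t)$-walls. It states that
$$-\otimes^{\mathbb L}_{kQ}\mathcal U:\ D^b(\text{mod-}kQ)\longrightarrow D(\mathcal M)\tag{1}$$
is fully faithful. In characteristic zero, this is now known for all $d$ and all generic, amply stable weights ([BBFPR, Theorem A], [BBFR, Theorem D], [BP, Theorem A]). The present paper is about the part of $D(\mathcal M)$ that (1) misses.

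**(1.2)** A vertex $v$ is *thin* if $d_v=1$, and *thick* otherwise.

**Definition:** The vector $d$ is *almost thin* if there is a thin vertex, every thick vertex is a sink or a source, and no arrow joins two thick vertices.

For instance, $d$ is almost thin if $Q$ is bipartite and all its sources are thin. This covers the quotients $(\mathbb P^{r-1})^n/\!/\mathrm{PGL}_r$ with generic polarization.

**Theorem:** *Let $\theta$ be generic with $\mathcal M\neq\emptyset$. Assume that either*

*(a) $d$ is thin, or*

*(b) $d$ is almost thin, $\theta$ is amply stable, and $\operatorname{char}k=0$.*

*Then the pairwise non-isomorphic bundles among the $\mathcal U_v$, suitably ordered, form a strong exceptional sequence. This sequence is the initial segment of a full exceptional sequence in $D(\mathcal M)$.*

The varieties in the theorem of [AH] fall under (a). Their weight has no strictly semistable representations, so a small generic perturbation does not change $\mathcal M$.

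**(1.3)** The motivation comes from tilting theory. Altmann and Hille [AH, (1.5)] hoped for a complement $\overline{\mathcal U}$ such that $\mathcal U\oplus\overline{\mathcal U}$ is a tilting bundle. For general $d$ this is the second half of Schofield's conjecture, as stated in [BBFPR, §1]. Our theorem gives the version for silting complexes.

**Corollary:** *There is an object $\overline{\mathcal U}\in D(\mathcal M)$ such that $\mathcal T=\mathcal U\oplus\overline{\mathcal U}$ generates $D(\mathcal M)$ and $\operatorname{Ext}^l(\mathcal T,\mathcal T)=0$ for all $l>0$. For $\Lambda=\mathbb R\!\operatorname{End}(\mathcal T)$, the functor $-\otimes_\Lambda^{\mathbb L}\mathcal T:\operatorname{per}\Lambda\to D(\mathcal M)$ is an equivalence. If $\theta$ is amply stable, it extends the embedding (1).*

Craw [Cr] proved the full conjecture for quiver flag varieties. Makarova and Meng [MM] constructed a full exceptional sequence on one Kronecker moduli space, and Petrella [Pe] obtained partial semiorthogonal decompositions.

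Every smooth projective toric variety has some full exceptional sequence [Ka]. This does not imply that a given sequence extends: Krah [Kh] found an exceptional sequence of line bundles on a rational surface that cannot be completed.

**(1.4)** We do not settle the tilting conjecture. Our $\overline{\mathcal U}$ is a complex and may have negative self-extensions. A criterion for a complement to exist as a bundle is given in [Ba, Theorem 3.1].

One cannot ask for a tilting complement consisting of line bundles. Take the quiver with arrows $1\to2$, $1\to3$, $2\to4$, $3\to4$ and $n-1$ arrows $2\to3$. Assign to its vertices the classes $0,\ E_1,\ H-E_2,\ H$ on the blow-up of $\mathbb P^n$ in two points. The arrows then have exactly the degrees of the Cox coordinates, so this blow-up is a toric quiver variety. For large $n$ it has no full strong exceptional sequence of line bundles [Mi].

**(1.5)** We move the weight in the direction opposite to the canonical weight until the moduli space is empty. The use of such a path and of windows at its walls follows [Ka], [BFK] and [HL].

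At a flip, $\mathcal U$ fits into the window of the smaller variety. At a divisorial contraction it does not, and the main new step (3.5) treats this case. There we split the category of the centre into three parts. One lies to the left of $\mathcal U$, one lies to its right, and the third is a single object generated by $\mathcal U$.

## 2. Moduli spaces of almost thin representations

**(2.1)** From now on $d$ is almost thin, and $\operatorname{char}k=0$ unless $d$ is thin. Let $R$ be the space of representations and $R^\theta$ its semistable locus.

Fix a thin vertex $v_0$ and put $G=\prod_{v\ne v_0}\mathrm{GL}(d_v)$. The stack $[R^\theta/G]$ carries the universal representation with $\mathcal U_{v_0}=\mathcal O$, and it equals $\mathcal M$ for generic $\theta$. Changing $v_0$ twists $\mathcal U$ by a line bundle, which affects none of our statements.

For a moduli space $X$, let $\mathcal A(X)\subseteq D(X)$ be the thick subcategory generated by the $\mathcal U_v$. It contains $\mathbb R\!\operatorname{Hom}_Q(W,\mathcal U)$ for every bounded complex $W$ of finite-dimensional representations. With the Euler form $\langle\,,\rangle$, the canonical weight is
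$$\theta^c(e)=\langle d,e\rangle-\langle e,d\rangle .$$

**(2.2)** We first record the thin case of (1) for all weights and characteristics. The proof is the quantization argument of [BBFPR], together with the contraction of arrows from [AH, (4.2)].

**Proposition:** *Let $d$ be thin and $\theta$ generic with $\mathcal M\ne\emptyset$. Then $\operatorname{Ext}^{>0}(\mathcal U,\mathcal U)=0$. The sum of the pairwise non-isomorphic $\mathcal U_v$ has endomorphism algebra $k\overline Q$, for an acyclic contraction $\overline Q$ of $Q$. If $\theta$ is amply stable, then $\overline Q=Q$.*

**Proof:** For $S\subset Q_0$, let $\operatorname{out}S$ and $\operatorname{in}S$ be the sets of arrows leaving and entering $S$. The unstable locus is the union of the subspaces $\{x_{\operatorname{out}S}=0\}$ with $\theta(S)>0$.

Suppose that such an $S$ has $\operatorname{out}S=\{\alpha:u\to v\}$. Then $x_\alpha\ne0$ on $\mathcal M$, and $Q/\alpha$ is acyclic. Let $x_\alpha\neq0$, and let $T$ be a subrepresentation of $x$ with $v\in T$ and $u\notin T$. Then $T\cap S$ and $T\cup S$ are subrepresentations that do not separate $u$ from $v$, and
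$$\theta(T)=\theta(T\cap S)+\theta(T\cup S)-\theta(S).$$
Hence $x$ is stable if and only if it is stable for $Q/\alpha$. After contracting such arrows, we may assume $\#\operatorname{out}S\ge2$ whenever $\theta(S)>0$.

Stratify the unstable locus by the largest subrepresentation $S$ of maximal slope $\theta(S)/\#S$. This stratum is given by $x_{\operatorname{out}S}=0$ and by open conditions on the arrows that do not cross between $S$ and its complement. A multidegree $g\in\mathbb Z^{Q_1}$ in the local cohomology of $\mathcal O$ along it is therefore negative on $\operatorname{out}S$ and non-negative on $\operatorname{in}S$. Thus
$$g(\operatorname{out}S)-g(\operatorname{in}S)\le-2 .$$
For the multidegrees belonging to $\mathcal U_v^{-1}\otimes\mathcal U_w$, this difference is at least $-1$. So the cohomology of that bundle can be computed on $R$. It lies in degree zero and has the paths from $v$ to $w$ as a basis. $\square$

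**(2.3)** Assume that $Q$ has more than one vertex, and put $\theta_t=\theta-t\theta^c$ for $t\ge0$. For $t\gg0$ the weight $\theta_t$ is positive at a sink, so its moduli space is empty.

After a small perturbation of $\theta$, no $\theta_t$ lies on two different hyperplanes $e^\perp$ with $0<e<d$. Let $\eta$ be the first non-generic weight on the ray. Put $\theta_\pm=\eta\pm\varepsilon\theta^c$ for small $\varepsilon>0$, and let $X_\pm$ be the corresponding moduli spaces. Then $X_+=\mathcal M$.

The vectors $0\le e\le d$ with $\eta(e)=0$ span a plane $\Gamma$. A representation is $\theta_\pm$-stable if and only if it is $\eta$-semistable and $\pm\theta^c(e)<0$ for the dimension vector $e$ of each proper non-zero subrepresentation with $e\in\Gamma$.

**Lemma:** *One of the following holds.*

*(0) $X_+=X_-$, with the same universal bundle.*

*(G) There is a thick vertex $v$ such that $X_+$ is a Grassmann bundle over $Y=\mathcal M^\eta(Q\setminus v)$ with tautological bundle $\mathcal U_v$. The other $\mathcal U_w$ are pulled back from $Y$.*

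*(S) The only vectors $0<e<d$ in $\Gamma$ are two vectors $a,b$ with $a+b=d$. Each is non-zero at some thin vertex of $d$, and each is the dimension vector of an $\eta$-stable representation.*

*The dimension vectors of $Y$, $a$ and $b$ are almost thin on their supports, and $\eta$ is generic for them.*

**Proof:** If every $\eta$-semistable representation is stable, we have (0). Otherwise choose a strictly semistable one, and consider the restriction of $\Gamma$ to the thin vertices.

Suppose this restriction is injective. Its image is spanned by $(1,\dots,1)$ and one non-constant $0/1$-vector. It therefore contains exactly two non-constant $0/1$-vectors, which gives (S).

Suppose it is not injective. Then every vector of $\Gamma$ is constant on the thin vertices, so some Jordan–Hölder factor is supported on thick vertices. That factor is the simple representation at a thick vertex $v$, and $\Gamma$ is spanned by $d$ and the unit vector at $v$.

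If $v$ is a sink, the criterion above says that $x$ is $\theta_+$-stable exactly when $x|_{Q\setminus v}$ is $\eta$-stable and $\bigoplus_{\alpha:w\to v}x_w\to x_v$ is surjective. This is (G). The case of a source is dual. The last assertion follows from these descriptions of $\Gamma$. $\square$

All inductions below run first over $\sum_v d_v$ and then over the number of non-generic weights on the ray. They start with a point or the empty space.

In case (G) we use the relative Kapranov decomposition [Or]. It expresses $D(X_+)$ as a semiorthogonal sequence of copies of $D(Y)$. These include $D(Y)$ itself and, unless $X_+=Y$, the copy $D(Y)\otimes\mathcal U_v$.

## 3. The derived category at a wall

**(3.1)** Consider case (S). Let $Z_a,Z_b$ be the moduli spaces for $a,b$, with universal representations $\mathcal U^a,\mathcal U^b$, and put $Z=Z_a\times Z_b$. For $x\in Z_a$ and $y\in Z_b$ there are no homomorphisms in either direction. Hence
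$$p=\dim\operatorname{Ext}^1(y,x),\qquad q=\dim\operatorname{Ext}^1(x,y)$$
are constant. Since $\theta^c(a)=q-p\neq0$, we may label $a,b$ so that $p>q$.

Put $\mathfrak X=[R^\eta/G]$, with $v_0$ chosen in the support of $b$. The direct sums $x\oplus y$ form the substack $\mathfrak Z=Z\times B\mathbb G_m$. If $t$ denotes the standard character, then
$$\mathcal U|_{\mathfrak Z}=(\mathcal U^a\otimes t)\oplus\mathcal U^b.\tag{2}$$

The complement of $X_-$ in $\mathfrak X$ is the smooth closed substack $\iota:\mathfrak S\to\mathfrak X$ of extensions of some $y$ by some $x$. It is the total space $\rho:\mathfrak S\to\mathfrak Z$ of the bundle $\mathcal Ext^1_Q(\mathcal U^b,\mathcal U^a)\otimes t$ of rank $p$. Its normal bundle restricts on $\mathfrak Z$ to $\mathcal N\otimes t^{-1}$, where
$$\mathcal N=\mathcal Ext^1_Q(\mathcal U^a,\mathcal U^b)$$
has rank $q$. The complement of $X_+$ is described by exchanging $a$ and $b$.

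For $F\in D(\mathfrak X)$, write $F|_{\mathfrak Z}=\bigoplus_m F_m\otimes t^m$ with $F_m\in D(Z)$. We call the $m$ with $F_m\neq0$ the *$t$-degrees* of $F$. Define
$$\mathcal W[m,n]=\{F\mid \text{all $t$-degrees of $F$ lie in }[m,n]\},\qquad j_m(E)=\iota_*\rho^*(E\otimes t^m).$$
By (2), $\mathcal U$ lies in $\mathcal W[0,1]$.

**(3.2)** The next lemma is the window theorem of [HL] and [BFK] in this situation. We include a proof, which works in every characteristic.

**Lemma:**

*(i) For $F\in\mathcal W[m,n]$ and $E\in D(Z)$ we have $\mathbb R\!\operatorname{Hom}(F,j_mE)=\mathbb R\!\operatorname{Hom}_Z(F_m,E)$. If $n=m+q$, then also*
$$\mathbb R\!\operatorname{Hom}(j_mE,F)=\mathbb R\!\operatorname{Hom}_Z(E,F_n\otimes\det\mathcal N)[-q].$$

*(ii) The functor $j_m$ is fully faithful. For $n\ge m+q$,*
$$\mathcal W[m,n]=\langle j_mD(Z),\,\mathcal W[m+1,n]\rangle .$$

*(iii) Restriction gives equivalences $\mathcal W[m+1,m+q]\simeq D(X_-)$ and $\mathcal W[m+1,m+p]\simeq D(X_+)$.*

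**Proof:** The linear functions on the fibres of $\rho$ have $t$-degree $-1$. Let $H$ be a perfect complex on $\mathfrak S$ without positive $t$-degrees. The graded Nakayama lemma gives
$$\mathbb R\Gamma(\mathfrak S,H)=\mathbb R\Gamma(Z,H_0).\tag{3}$$
Now (i) follows from adjunction and Grothendieck duality for $\iota$.

By the Koszul resolution, $j_mE$ lies in $\mathcal W[m,m+q]$ and $(j_mE)_m=E$. Hence (i) gives full faithfulness and semiorthogonality. It also gives a map $F\to j_m(F_m)$ that is an isomorphism in $t$-degree $m$. The fibre of this map lies in $\mathcal W[m+1,n]$, which proves (ii).

Let $F,F'\in\mathcal W[m+1,m+q]$. The local cohomology of $F^\vee\otimes F'$ along $\mathfrak S$ is filtered by complexes on $\mathfrak S$ whose $t$-degrees are at most $(q-1)-q$. By (3), these have no cohomology, so restriction to $X_-$ is fully faithful.

Every coherent sheaf on $X_-$ extends to $\mathfrak X$. If the lowest $t$-degree $l$ of an extension $F$ is at most $m$, replace $F$ by the fibre of $F\to j_l(F_l)$. This removes $l$, creates only $t$-degrees in $[l+1,l+q]$, and does not change $F|_{X_-}$. The same operation applied to $F^\vee$ removes the $t$-degrees above $m+q$. After finitely many steps $F$ lies in the window. This proves (iii) for $X_-$, and the case of $X_+$ is symmetric. $\square$

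If $q=0$, then $X_-$ is empty and its window is zero. In all cases we obtain, for every $n$,
$$D(X_+)=\big\langle j_{n-p+1}D(Z),\ \dots,\ j_{n-q}D(Z),\ \mathcal W[n-q+1,n]\big\rangle.\tag{4}$$

**(3.3) Proposition:** *For almost thin $d$ and generic $\theta$, every line bundle on a non-empty $\mathcal M$ belongs to a full exceptional sequence.*

**Proof:** By twisting, it suffices to treat $\mathcal O$. We use the induction of (2.3). Case (0) is trivial, and case (G) follows from the Kapranov decomposition.

In case (S), external products of sequences on $Z_a$ and $Z_b$ give a full exceptional sequence on $Z$ containing $\mathcal O_Z$. Take $n=0$ in (4). If $q=0$, then $\mathcal O=j_0\mathcal O_Z$. If $q>0$, then $\mathcal O$ lies in the last component and corresponds to $\mathcal O_{X_-}$. In both cases we concatenate full exceptional sequences of the components. $\square$

In particular $H^1(Z_a,\mathcal O)=0$, so every line bundle on $Z$ is an external product.

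**(3.4)** Let $q=0$. Then $X_+$ is a $\mathbb P^{p-1}$-bundle over $Z$, and it carries the universal extension
$$0\to\mathcal U^a\otimes t\to\mathcal U\to\mathcal U^b\to0.\tag{5}$$

**Lemma:** *If $q=0$, then $\mathcal A(X_+)$ is generated by the bundles $\mathcal U^a_w\otimes t$ and $\mathcal U^b_w$.*

**Proof:** By (5), it suffices to show that $\mathcal U^a_w\otimes t\in\mathcal A(X_+)$. For thin $d$ this is obvious.

In general, consider the contravariant functors $\Phi=\mathbb R\!\operatorname{Hom}_Q(-,\mathcal U^a)$ and $\Psi=\mathbb R\!\operatorname{Hom}_{Z_a}(-,\mathcal U^a)$. They satisfy $\operatorname{Hom}(E,\Phi W)=\operatorname{Hom}(W,\Psi E)$. By the triangle identity, $\Phi W$ is a direct summand of $\Phi\Psi\Phi W$. Taking $W$ projective shows that $\mathcal U^a_w$ is a summand of $\Phi V$, where $V=\Psi(\mathcal U^a_w)$.

For $y\in Z_b$ we have
$$\mathbb R\!\operatorname{Hom}_Q(V,y)^*=y^*\otimes^{\mathbb L}_{kQ}V=\mathbb R\!\operatorname{Hom}_{Z_a}\big(\mathcal U^a_w,\ y^*\otimes^{\mathbb L}_{kQ}\mathcal U^a\big).$$
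The fibre of $y^*\otimes^{\mathbb L}_{kQ}\mathcal U^a$ at $x$ is $\mathbb R\!\operatorname{Hom}_Q(x,y)^*$, which vanishes since $q=0$. Thus $\mathbb R\!\operatorname{Hom}_Q(V,\mathcal U^b)=0$. By (5), $\Phi V\otimes t=\mathbb R\!\operatorname{Hom}_Q(V,\mathcal U)$ belongs to $\mathcal A(X_+)$. $\square$

**(3.5)** Now let $q=1$. The window for $X_-$ admits a single $t$-degree, whereas $\mathcal U$ has two. Since $p\ge2$, we may regard $\mathcal A(X_+)$ as a subcategory of $\mathcal W[0,1]$.

Write $\mathcal N=\mathcal N_a\boxtimes\mathcal N_b$. By (3.3),
$$D(Z_a)=\langle\mathcal O^\perp,\mathcal O\rangle,\qquad D(Z_b)=\langle\mathcal N_b,{}^\perp\mathcal N_b\rangle,$$
and both orthogonals have full exceptional sequences. Hence $j_0D(Z)=\langle\mathcal L,N,\mathcal R\rangle$ with
$$\mathcal L=j_0\big(\mathcal O^\perp\boxtimes D(Z_b)\big),\qquad N=j_0(\mathcal O\boxtimes\mathcal N_b),\qquad\mathcal R=j_0\big(\mathcal O\boxtimes{}^\perp\mathcal N_b\big).$$
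Here $N$ is exceptional, and $\mathcal L$ and $\mathcal R$ have full exceptional sequences.

**Proposition:** *If $q=1$, there is a decomposition $\mathcal W[0,1]=\langle\mathcal L,N,\mathcal C,\mathcal R\rangle$ such that restriction $\mathcal C\to D(X_-)$ is an equivalence. Moreover,*
$$\mathcal A(X_+)=\langle N,\mathcal A'\rangle,$$
*where $\mathcal A'\subseteq\mathcal C$ corresponds to $\mathcal A(X_-)$.*

**Proof:** By (2) and (3.2)(i), for $E\in D(Z)$ we have
$$\mathbb R\!\operatorname{Hom}(\mathcal U_w,j_0E)=\mathbb R\!\operatorname{Hom}_Z(\mathcal O\boxtimes\mathcal U^b_w,\,E),$$
$$\mathbb R\!\operatorname{Hom}(j_0E,\mathcal U_w)=\mathbb R\!\operatorname{Hom}_Z\big(E,\,(\mathcal U^a_w\otimes\mathcal N_a)\boxtimes\mathcal N_b\big)[-1].$$
By the Künneth formula, the first complex vanishes for $j_0E\in\mathcal L$, and the second for $j_0E\in\mathcal R$. So $\mathcal A(X_+)$ lies in
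$$\mathcal B={}^\perp\mathcal L\cap\mathcal R^\perp\subseteq\mathcal W[0,1],$$
and so does $N$.

The categories $\mathcal L$ and $\mathcal R$ are admissible, and $\mathbb R\!\operatorname{Hom}(\mathcal R,\mathcal L)=0$. Therefore $\mathcal W[0,1]=\langle\mathcal L,\mathcal B,\mathcal R\rangle$. Write $\mathcal B=\langle N,\mathcal C\rangle$. Then $\mathcal C$ is equivalent to the Verdier quotient of $\mathcal W[0,1]$ by $\langle\mathcal L,N,\mathcal R\rangle=j_0D(Z)$. By (3.2)(ii) and (iii), restriction identifies this quotient with $D(X_-)$. In particular, the objects of $\mathcal B$ that vanish on $X_-$ are the direct sums of shifts of $N$.

*Claim: $N\in\mathcal A(X_+)$.*

It suffices to find a non-zero object of $\mathcal A(X_+)$ that vanishes on $X_-$. If $d$ is thin, exactly one arrow $u\to v$ leads from the support of $a$ to that of $b$. We take the cone of $\mathcal U_u\to\mathcal U_v$.

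In general, the closure of $\mathfrak S$ defines an invariant hypersurface in $R$. Its equation $f$ is a semi-invariant without zeros on $R^{\theta_-}$. If $f'$ is a semi-invariant with the same character, then $f'/f$ is a regular function on the non-empty projective variety $X_-$, hence constant.

By [DW, Theorem 1], the semi-invariants are spanned by the determinants $c^W(x)$ of the maps
$$\bigoplus_v\operatorname{Hom}(W_v,x_v)\longrightarrow\bigoplus_{\alpha:v\to w}\operatorname{Hom}(W_v,x_w)$$
computing $\mathbb R\!\operatorname{Hom}_Q(W,x)$. Here $W$ runs through the representations with $\langle\dim W,d\rangle=0$. So $f$ is a scalar multiple of some $c^W$. The support of $\mathbb R\!\operatorname{Hom}_Q(W,\mathcal U)$ in $\mathfrak X$ is then exactly $\mathfrak S$. This proves the claim.

It follows that $\mathcal A(X_+)=\langle N,\mathcal A'\rangle$ with $\mathcal A'=\mathcal A(X_+)\cap\mathcal C$. The thick subcategory $\mathcal A'$ is generated by the $\mathcal C$-components of the $\mathcal U_w$. These restrict to the bundles $\mathcal U_w$ on $X_-$, so $\mathcal A'$ corresponds to $\mathcal A(X_-)$. $\square$

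## 4. The completion of the universal bundle

**(4.1) Definition:** A thick subcategory is *extendable* if it is generated by some of the members of a full exceptional sequence.

By mutating the remaining members to the right, we may assume that the chosen members come first. Given a semiorthogonal decomposition and an extendable subcategory of each component, the category generated by these subcategories is again extendable.

We call a triangulated category *hereditary* if it is the bounded derived category of a finite-dimensional hereditary $k$-algebra. We need two standard facts.

- A left or right admissible subcategory of a hereditary category is hereditary ([Kr, Appendix]).
- Every exceptional object of a hereditary category belongs to a full exceptional sequence ([CB]).

**(4.2) Theorem:** *Let $d$ be almost thin and $\theta$ generic. If $\mathcal A(\mathcal M)$ is hereditary, then it is extendable in $D(\mathcal M)$.*

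**Proof:** We use the induction of (2.3) and write $\mathcal A=\mathcal A(X_+)$. Case (0) is trivial.

*Case (G).* If $X_+=Y$, then $\mathcal U_v$ is a sum of other $\mathcal U_w$, so $\mathcal A=\mathcal A(Y)$. Otherwise $\mathcal A$ has a semiorthogonal decomposition into $\mathcal A(Y)\subseteq D(Y)$ and $\langle\mathcal U_v\rangle\subseteq D(Y)\otimes\mathcal U_v$. In both cases $\mathcal A(Y)$ is hereditary, hence extendable by induction. The other components of the Kapranov decomposition are covered by (3.3).

*Case (S).* We use (4) with $n=1$. Each copy of $D(Z)$ has a full exceptional sequence by (3.3). There are four subcases.

*$q\ge2$.* The window $\mathcal W[2-q,1]$ contains $\mathcal U$. Its equivalence with $D(X_-)$ identifies $\mathcal A$ with $\mathcal A(X_-)$, and induction applies.

*$q=1$.* By (3.5),
$$D(X_+)=\langle j_{2-p}D(Z),\dots,j_{-1}D(Z),\ \mathcal L,\ N,\ \mathcal C,\ \mathcal R\rangle,\qquad \mathcal A=\langle N,\mathcal A'\rangle.$$
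Thus $\mathcal A'\simeq\mathcal A(X_-)$ is hereditary. By induction it is extendable in $\mathcal C\simeq D(X_-)$, and so $\mathcal A$ is extendable.

*$q=0$ and $p\ge2$.* By (3.4),
$$\mathcal A=\big\langle j_0(\mathcal O\boxtimes\mathcal A(Z_b)),\ j_1(\mathcal A(Z_a)\boxtimes\mathcal O)\big\rangle .$$
Hence $\mathcal A(Z_a)$ and $\mathcal A(Z_b)$ are hereditary, and extendable by induction. Take the external product with a full exceptional sequence containing $\mathcal O$ on the other factor. This shows that each of the two components is extendable in its copy of $D(Z)$.

*$q=0$ and $p=1$.* Here $X_+=Z$. Write $\mathcal Ext^1_Q(\mathcal U^b,\mathcal U^a)=L_a\boxtimes L_b^{-1}$; on $X_+$ this bundle is $t^{-1}$. Restricting to $Z_a\times\{y\}$ and to $\{x\}\times Z_b$ gives
$$L_a=\mathbb R\!\operatorname{Hom}_Q(y,\mathcal U^a)[1]\in\mathcal A(Z_a),\qquad L_b=x^*\otimes^{\mathbb L}_{kQ}\mathcal U^b[-1]\in\mathcal A(Z_b).$$
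After twisting $\mathcal U$ by $L_a$, Lemma (3.4) says that $\mathcal A$ is generated by
$$\mathcal A(Z_a)\boxtimes L_b\qquad\text{and}\qquad L_a\boxtimes\mathcal A(Z_b).$$

The right adjoint of the fully faithful functor $-\boxtimes L_b$ sends $L_a\boxtimes E$ to $L_a\otimes\mathbb R\!\operatorname{Hom}(L_b,E)$. It therefore maps $\mathcal A$ into $\mathcal A(Z_a)$. So $\mathcal A(Z_a)$ is right admissible in $\mathcal A$, hence hereditary.

By induction and the second fact in (4.1), $Z_a$ has a full exceptional sequence with a subsequence that generates $\mathcal A(Z_a)$ and contains $L_a$. The same holds for $Z_b$ and $L_b$. Their external product is a full exceptional sequence on $Z$, and $\mathcal A$ is generated by some of its members. $\square$

**(4.3) Proof of Theorem (1.2):** The distinct $\mathcal U_v$ form a strong exceptional sequence whose endomorphism algebra is a path algebra. In case (a) this is (2.2). In case (b) it is the full faithfulness of (1) quoted in (1.1).

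So $\mathcal A(\mathcal M)$ is hereditary. By (4.2) and (4.1),
$$D(\mathcal M)=\langle\mathcal A(\mathcal M),E_1,\dots,E_m\rangle$$
with exceptional objects $E_i$. $\square$

**Proof of Corollary (1.3):** Put $\overline{\mathcal U}=\bigoplus_iE_i[n_i]$ with $0\ll n_1\ll\dots\ll n_m$. There are no extensions from later summands to earlier ones, and the shifts move all extensions in the other direction into non-positive degrees. Hence $\operatorname{Ext}^{>0}(\mathcal T,\mathcal T)=0$.

Since $\mathcal T$ generates $D(\mathcal M)$, the equivalence follows from [Ke]. On the subcategory generated by the summand of $\Lambda$ belonging to $\mathcal U$, it is the functor $-\otimes^{\mathbb L}_{\operatorname{End}\mathcal U}\mathcal U$. For amply stable $\theta$ this is (1). $\square$
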